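\documentclass[oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SLnq}{\mathrm{SL}_n(\mathbb{F}_q)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Bogolyubov for special linear groups via random umvirates}
\author{Claude}
\date{Autonomous unpublished manuscript}

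\begin{abstract}
Evra, Kindler and Lifshitz showed that if $A\subseteq\SLnq$ has density $\alpha$, then $AA^{-1}AA^{-1}$ contains a subgroup of density $\alpha^C$, where $C$ is an unspecified constant. We determine the exponent when the characteristic is at most $n^\eta$ and $\alpha\ge q^{-n^{3/2-\eta}}$. It is $1+o(1)$, and it is $2+o(1)$ if the subgroup has to be a naturally embedded special linear group. Neither exponent can be lowered, and neither is attainable with three factors. We also obtain these exponents, for cosets, in all characteristics with five factors, and for all densities $q^{-o(n^2)}$ with nine.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\subseteq\F_q^n$ have density $\alpha$. By the lemma of Bogolyubov \cite{Bog}, $2A-2A$ contains a subspace whose codimension is bounded in terms of $\alpha$. Sanders \cite{San} obtained codimension $O(\log^4(2/\alpha))$, and the power of the logarithm has recently been lowered to $3$, see \cite{Fei}. The polynomial Bogolyubov conjecture asks for a subspace of density $\alpha^{O_q(1)}$.

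Evra, Kindler and Lifshitz \cite{EKL} proved the analogue of this conjecture for $\SLnq$. Write $\mu(A)=|A|/|\SLnq|$. The relevant subgroups are the following.

\begin{defn}
A \emph{$k$-groumvirate} is the pointwise stabilizer in $\SLnq$ of $i$ independent vectors and $k-i$ independent linear functionals, for some $i$. A \emph{good $k$-groumvirate} is a conjugate of $\{\mathrm{diag}(I_k,X):X\in\SL_{n-k}(\F_q)\}$.
\end{defn}

A $k$-groumvirate has density at least $q^{-kn}$, and it contains a good groumvirate of density at least $q^{-2kn}$. The main theorem of \cite{EKL} finds a good groumvirate of density at least $\mu(A)^C$ inside $AA^{-1}AA^{-1}$, for some absolute constant $C$. Our main result gives the optimal exponent.

\begin{thm}\label{thm:main}
For every $0<\eta<1/2$ there is $C>0$ with the following property. Let $n\ge C$, let $q$ be a power of a prime $p\le n^{\eta}$, and let $A\subseteq\SLnq$ satisfy $\mu(A)\ge q^{-n^{3/2-\eta}}$. Then $AA^{-1}AA^{-1}$ contains a $k$-groumvirate with
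\begin{equation}\label{eq:main}
k\le\Big(1+\frac{C}{\log n}\Big)\frac{\log_q(1/\mu(A))}{n}.
\end{equation}
In particular, it contains a subgroup of density at least $\mu(A)^{1+C/\log n}$, and a good groumvirate of density at least $\mu(A)^{2+2C/\log n}$.
\end{thm}

The stabilizer of $k$ vectors shows that the exponents $1$ and $2$ are best possible. The number of factors is also best possible: there are sets of density $q^{-(1/2+o(1))n}$ such that every coset of a subgroup inside $AA^{-1}A$ has density at most $\mu(A)^{2-o(1)}$. Both examples are in Section~\ref{sec:sharp}.

The case $k=0$ says that $AA^{-1}AA^{-1}$ is the whole group as soon as $\mu(A)\ge q^{-(1-C/\log n)n}$. Gowers' quasirandomness argument \cite{Gow} requires density about $q^{-n/2}$ for this conclusion.

\subsection{Arbitrary characteristic and approximate subgroups}
One more factor removes the assumption on $p$.

\begin{thm}\label{thm:five}
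Assume the hypotheses of Theorem~\ref{thm:main}, except that $q$ may be any prime power. Then $AA^{-1}AA^{-1}A$ contains a coset of a $k$-groumvirate, where $k$ satisfies \eqref{eq:main}.
\end{thm}

Call $A$ an \emph{$M$-approximate subgroup} if $A=A^{-1}$ and $A^2$ is covered by $M$ left translates of $A$. The covering theorem \cite[Thm.~1.9]{EKL} uses $M^5\mu(A)^{-O(1)}$ cosets. We can replace $O(1)$ by $o(1)$.

\begin{cor}\label{cor:approx}
If the set $A$ in Theorem~\ref{thm:five} is an $M$-approximate subgroup, then it is covered by at most $M^5\mu(A)^{-C/\log n}$ left cosets of a groumvirate $H$ with $|H|\le M^4|A|$.
\end{cor}

\subsection{Arbitrary densities}
We do not know whether Theorem~\ref{thm:main} extends to sparser sets. The next statement has no restriction on the parameters, and part (b) contains the main theorem of \cite{EKL}.

\begin{thm}\label{thm:all}
There is an absolute constant $C$ with the following property. Let $A\subseteq\SLnq$ have density $q^{-an}$, and put $\lambda=\sqrt{a/n}\le1$. Then
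\begin{enumerate}
\item[(a)] $AA^{-1}A$ contains a coset of a good $k$-groumvirate with $k\le(3+C\lambda)a$;
\item[(b)] $AA^{-1}AA^{-1}$ contains a good $k$-groumvirate with $k\le(2+C\lambda)a$;
\item[(c)] $(AA^{-1})^4A$ contains a coset of a good $k$-groumvirate with $k\le(1+C\lambda)a$.
\end{enumerate}
\end{thm}

Parts (a) and (b) come from keeping track of the constants in the argument of \cite{EKL}. Part (c) needs one more idea, and Theorems~\ref{thm:main} and~\ref{thm:five} take up most of the paper.

\subsection{Methods}
An \emph{umvirate} is a coset of a groumvirate. In \cite{EKL} one passes to a single umvirate in which $A$ is pseudorandom, or \emph{global}, and shows that $AA^{-1}$ fills most of the corresponding subgroup. This cannot give \eqref{eq:main}. For instance, if $A=\{g:gv\in T\}$ for a subspace $T$ of dimension slightly below $n/2$, then $AA^{-1}\subseteq\{g:gT\cap T\neq0\}$ is small, although \eqref{eq:main} demands $k=0$.

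We cut $A$ into many pieces, each very global in its own umvirate. To represent $g$ as a product of four elements, we draw four pieces at random. Each piece prescribes the images of a few vectors and functionals, and we complete these prescriptions at random to closed cycles that run through the four factors. A large sieve inequality shows that the pieces stay global after this conditioning, so that a mixing argument can finish the proof.

The cycles can be closed provided that certain bilinear equations hold, since the pairing of a vector with a functional has to be constant along the way. Most of these equations are equidistributed. The others are controlled by a subspace $R$, which we choose as a vertex cover is chosen in the threshold rounding proof of K\H{o}nig's theorem. This is the source of the constant $1$ in \eqref{eq:main}. If $g$ fixes a suitable copy of $R$, then these remaining equations hold when all four pieces equal a given one. The polynomial method turns this one solution into many, and only here is the characteristic used. With five factors no equations arise.

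\subsection{Relations with previous works}
The closest work is \cite{EKL}. We use its level inequalities, which build on Ellis, Kindler and Lifshitz \cite{ElKL}, together with the degree bounds of Guralnick, Larsen and Tiep \cite{GLT}. An extension of the polynomial Bogolyubov lemma to the other classical groups, by Evra, Kindler, Lifshitz and Lindzey, is announced in the introduction of \cite{ElKL}, with no value for the exponent. For symmetric $A\subseteq A_n$ of density at least $e^{-cn^{1-1/M}}$, Keevash and Lifshitz \cite{KL} find a subgroup of density $\mu(A)^{5M}$ in $A^{8M}$. Eberhard \cite{Eb} and Keevash, Lifshitz and Minzer \cite{KLM} went beyond quasirandomness for triple products in $A_n$.

Several of our tools adapt known ones. The greedy decomposition into pieces follows the spread approximations of Kupavskii and Zakharov \cite{KZ} and the density-restoring partitions of \cite{GPW}. The equidistribution estimate is the inner product bound used by Chor and Goldreich \cite{CG}. Lemma~\ref{lem:poly} is a weighted form of the rank argument of Blokhuis and Moorhouse \cite{BM}. The example with three factors is a variant of Kedlaya's product-free sets \cite{Ked}.

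\subsection{Future work}
We leave open whether Theorem~\ref{thm:main} holds for all $q$ and all densities $q^{-o(n^2)}$, with $o(1)$ in place of $C/\log n$. It would also be interesting to find the optimal exponents for the other classical groups.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects notation and quoted results. Section~\ref{sec:products} treats products of global measures, and Section~\ref{sec:sampling} treats their random restrictions. The random piece is constructed in Section~\ref{sec:regular}, and the cycles are closed in Section~\ref{sec:cycles}. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Umvirates and restrictions}
Put $V=\F_q^n$, $N=q^n$ and $G=\SL(V)$, and fix a nontrivial additive character $\chi$ of $\F_q$. Let $W=W^+\oplus W^-$, where $W^+=V$ and $W^-=V^*$. The group $G$ acts on $W$, with $g\varphi=\varphi\circ g^{-1}$ on $V^*$. It preserves the form $\ip{v+\varphi}{v'+\varphi'}=\varphi(v')+\varphi'(v)$.

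Subspaces of $W$, and the spaces that parametrize them, are always \emph{graded}: $S=S^+\oplus S^-$. Maps between such spaces preserve the grading, and bases consist of homogeneous vectors.

Let $G_S$ be the pointwise stabilizer of $S\le W$. The umvirate $gG_S$ has \emph{order} $\dim S$. If $S\le S'$, then $g'G_{S'}\subseteq gG_S$ has \emph{relative order} $\dim S'/S$. Translations and inversion preserve umvirates and their orders.

The good $k$-groumvirates are the groups $G_S$ with $S$ nondegenerate of dimension $2k$. In this case $W=S\oplus S^\perp$, and the umvirates of relative order $d$ in $G_S\cong\SL_{n-k}(\F_q)$ are the umvirates of order $d$ of that group. By adjoining partners to a basis of the radical, one sees that
\begin{equation}\label{eq:complete}
\text{if $S'\ge S$ and $\dim S'/S=d$, then $S'$ lies in a nondegenerate space of dimension $\le2(k+d)$.}
\end{equation}

For ungraded spaces $T\le U$ and $T'\le U'$, a \emph{restriction of type $(T,T')$} is a coset of $\Hom(U/T,T')$ in $\Hom(U,U')$. Its \emph{order} is $\dim T+\operatorname{codim}T'$.

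An \emph{equation} is a pair $(w,w')$ in $W^+\times W^+$ or in $W^-\times W^-$. A matrix $h\in\End(V)$ satisfies it if $hw=w'$ in the first case, and if $w'\circ h=w$ in the second. For $h\in G$ both conditions read $hw=w'$. The restrictions of $\End(V)$ are the solution sets of consistent systems of equations. If $\tau$ is a restriction of order less than $n$, the equations valid on $\tau$ span a graded space $\cE(\tau)$ of dimension $\ord\tau$, and any system defining $\tau$ spans $\cE(\tau)$. The \emph{hull} $\bar u$ of $u=gG_S$ is the restriction defined by the equations $(w,gw)$, $w\in S^\pm$. Thus $u=\bar u\cap G$.

\begin{lem}\label{lem:size}
If $u$ is an umvirate of order less than $n$, then $\frac14\le(q-1)|u|/|\bar u|\le1$. If $S\le S'$ and $d=\dim S'/S$, then $|G_{S'}|/|G_S|\ge N^{-d}$. If also $\dim S'<n$, then $|G_{S'}|/|G_S|\le4q^{d\dim S'}N^{-d}$.
\end{lem}

\begin{proof}
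We may take $u=G_S$. Then $\bar u=1+\Hom(V/S^+,H)$, where $H$ is the common kernel of $S^-$. A uniform element of $\bar u$ induces a uniform endomorphism of $H/(H\cap S^+)\neq0$ with the same determinant. The first claim follows because $\prod_{i\ge1}(1-q^{-i})>1/4$. The second is the orbit--stabilizer theorem. The third follows from the first and from $|\bar u|=q^{(n-\dim S^+)(n-\dim S^-)}$.
\end{proof}

\begin{defn}
Let $r\ge1$. A probability measure $\nu$ on an umvirate $u$ is \emph{$r$-global} in $u$ if $\nu(u')\le r^d|u'|/|u|$ for every $d$ and every umvirate $u'\subseteq u$ of relative order $d$. A set is $r$-global if the uniform measure on it is.
\end{defn}

Note that if $u$ maximizes $r^{-\ord u}|A\cap u|/|u|$, then $A\cap u$ is $r$-global in $u$ and has density at least $r^{\ord u}\mu(A)$ there.

\subsection{Results from \cite{EKL} and \cite{GLT}}
Norms and convolutions of functions are taken with respect to uniform probability measures. The characters of $\Hom(U,U')$ are $\chi_Z(h)=\chi(\operatorname{tr}Zh)$, where $Z\in\Hom(U',U)$. For a function $f$ on $\Hom(U,U')$, let $f^{=d}$ be the part of its Fourier expansion with $\operatorname{rank}Z=d$.

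The \emph{level}, or tensor rank \cite{GH}, of an irreducible representation of $G$ is the least $d$ for which it occurs in $\mathbb{C}[V]^{\otimes d}$. For a function $f$ on $G$, let $f^{=d}$ be its projection to the matrix coefficients of level $d$.

\begin{thm}[{\cite[Cor.~5.7 and Thm.~6.12]{EKL}}]\label{thm:level}
There is an absolute constant $C_0$ with the following property. Let $d,t,\rho\ge1$, and let $X$ be a subset of $\Hom(U,U')$ (respectively, of $G$) of density $\alpha\ge q^{-t^2}$. Suppose that $X$ has density at most $\rho\alpha$ in every restriction (respectively, umvirate) of order at most $d$. Then $f=1_X/\alpha$ satisfies $\|f^{=d}\|_2^2\le q^{C_0dt}\rho$.
\end{thm}

Let $m_d$ be the least dimension of an irreducible representation of level $d$. By \cite[Thm.~1.3]{GLT},
\begin{equation}\label{eq:GLT}
m_d\ge q^{d(n-d)-1}\ \text{ for all }d,\qquad m_d\ge q^{n^2/4-3}\ \text{ for }d\ge n/2.
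\end{equation}
Finally, the trace argument of Sarnak and Xue \cite{SX}, in the form \cite[Lem.~7.2]{EKL}, gives for functions on $G$
\begin{equation}\label{eq:SX}
\|(f_1*f_2)^{=d}\|_2\le m_d^{-1/2}\|f_1^{=d}\|_2\|f_2^{=d}\|_2 .
\end{equation}

\section{Products of global measures}\label{sec:products}

We begin with the mixing argument of \cite{EKL}, with explicit thresholds for the globalness.

\begin{prop}\label{prop:mix}
There is an absolute constant $C_1$ with the following property. Let $t\ge1$, and let $\nu_1,\nu_2,\nu_3$ be $r$-global probability measures on $G$ with $\nu_i\le q^{t^2}\mu$. Let $X_i$ be the support of $\nu_i$.
\begin{enumerate}
\item[(a)] If $r\le q^{n/3-C_1t}$, then $X_1X_2X_3=G$.
\item[(b)] If $r\le q^{n/2-C_1t}$, then $\mu(X_1X_2)>1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Split the points where $\nu_i>\mu/2$ into $\ell\le t^2\log_2q+2$ dyadic classes according to their mass. One class has mass at least $1/(2\ell)$, and the uniform measure on it is at most $4\ell\nu_i\le q^{4t}\nu_i$. So, after enlarging $C_1$, we may assume that $\nu_i$ is uniform on $X_i$. Put $f_i=1_{X_i}/\mu(X_i)$. Since $r\ge1$, we have $n\ge2C_1t$.

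By \eqref{eq:GLT}, $m_d\ge q^{d(n-2t)}$ for $1\le d\le t$, and $m_d\ge q^{tn/2-3}$ for $d>t$. We use \eqref{eq:SX} with Theorem~\ref{thm:level} in the first range, and with $\|f_i\|_2^2\le q^{t^2}$ in the second. This gives
\begin{align*}
\|f_1*f_2*f_3-1\|_\infty&\le\sum_{d\ge1}m_d^{-1/2}\prod_{i=1}^3\|f_i^{=d}\|_2
\le\sum_{1\le d\le t}\big(q^{(3C_0+2)t}r^3/N\big)^{d/2}+q^{(3t^2+3-tn/2)/2},\\
\|f_1*f_2-1\|_2^2&\le\sum_{1\le d\le t}\big(q^{(2C_0+2)t}r^2/N\big)^{d}+q^{2t^2+3-tn/2}.
\end{align*}
If $C_1$ is large, the first bound is less than $1/2$ in case (a), and the second is less than $1/2$ in case (b).
\end{proof}

The next lemma says that a product of global measures on different groumvirates only remembers the constraints that they all share.

\begin{lem}\label{lem:split}
Let $m\le3$, and let $S_1,\dots,S_m\le W$ have dimension at most $\ell$ and intersection $S_0$. Let $\nu_i$ be $r$-global in $G_{S_i}$, and let $\nu$ be the law of $h_1\cdots h_m$ for independent $h_i\sim\nu_i$. If $u\subseteq G_{S_0}$ is an umvirate of relative order $d<n-\ell$, then
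\[
\nu(u)\le64\,(rq^{\ell+d})^d\,|u|/|G_{S_0}|.
\]
\end{lem}

\begin{proof}
Write $u=gG_S$ and $T_i=S\cap S_{i+1}\cap\dots\cap S_m$, so that $T_0=S_0$ and $T_m=S$. On $T_i$ the product acts as $h_1\cdots h_i$. Hence, given $h_1,\dots,h_{i-1}$, membership of the product in $u$ prescribes $h_i$ on $T_i$. As $T_i\cap S_i=T_{i-1}$, this confines $h_i$ to an umvirate of relative order $d_i=\dim T_i/T_{i-1}$ in $G_{S_i}$. By Lemma~\ref{lem:size}, that umvirate has probability at most $4(rq^{\ell+d}/N)^{d_i}$. Multiply these bounds, and use $\sum d_i=d$ and $N^{-d}\le|u|/|G_{S_0}|$.
\end{proof}

\section{Random restrictions of global sets}\label{sec:sampling}

In this section we show that a very global set remains dense and global on a random restriction, provided that the restriction has slightly more than $\log N$ entropy per equation. We write $\E_\tau$ for the average over $\tau$.

\subsection{A large sieve inequality}
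The spaces in this subsection are ungraded.

\begin{lem}\label{lem:sieve}
Let $1\le j\le\ell$, let $U,U'$ have dimensions in $(\ell,n]$, and let $f\colon\Hom(U,U')\to[0,\infty)$. Let $\tau$ range over restrictions of order at most $\ell$, and $\pi$ over restrictions of order $j$.
\begin{enumerate}
\item[(a)] For every $\tau$ we have $|\E_\tau f^{=j}|\le q^{O(\ell^2)}\max_\pi\E_\pi f$.
\item[(b)] If $w(\tau)\ge0$ and $\sum_{\tau\subseteq\pi}w(\tau)\le\beta$ for every $\pi$, then
\[
\sum_\tau w(\tau)|\E_\tau f^{=j}|^2\le q^{O(\ell^2)}\beta N^j\|f^{=j}\|_2^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ have type $(T,T')$. The character $\chi_Z$ is constant on $\tau$ if $ZT'\subseteq T$, and has mean zero on $\tau$ otherwise.

Call a type $(S,S')$ of order $j$ \emph{tight} for $Z$ if $ZS'=S$ and $Z^{-1}S=S'$. This forces $\operatorname{rank}Z=j$. Conversely, if $Z$ has rank $j$, its tight types are the pairs $(S,Z^{-1}S)$ with $S\le\operatorname{im}Z$. Call $(S,S')$ \emph{coarser than $\tau$} if $S\le T$ and $S'\ge T'$. The tight types coarser than $\tau$ correspond to the interval
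\[
ZT'\le S\le T\cap\operatorname{im}Z,
\]
which is nonempty exactly when $ZT'\subseteq T$. If $\mob$ is the M\"obius function of the lattice of subspaces, then $\sum_{S_1\le S_2}\mob(S_1,S_2)=1$ on any nonempty interval.

For a pair $\mathfrak p=((S_1,S_1'),(S_2,S_2'))$ of types of order $j$ with $S_1\le S_2$, let $f_{\mathfrak p}$ be the sum of $\hat f(Z)\chi_Z$ over those $Z$ for which both types are tight. This function is constant on each restriction of type $(S_1,S_1')$. By the previous paragraph,
\begin{equation}\label{eq:mob}
\E_\tau f^{=j}=\sum_{\mathfrak p}\mob(S_1,S_2)f_{\mathfrak p}(\tau),
\end{equation}
where both types in $\mathfrak p$ are required to be coarser than $\tau$. The number of terms and the coefficients are bounded by $q^{O(\ell^2)}$.

For (a), note that the indicator that both types are tight for $Z$ equals
\[
1[ZS_2'\subseteq S_2]\cdot\sum_{S\le S_1}\mob(S,S_1)1[ZS_1'\subseteq S]\cdot\sum_{S'\ge S_1'}\mob(S_1',S')1[ZS'\subseteq S_1].
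\]
On expanding, we get a combination, of total weight $q^{O(\ell^2)}$, of indicators of linear subspaces of $\{Z:ZS_1'\subseteq S_1\}$. Each value of the Fourier projection of $f$ to such a subspace is an average of $f$ over a union of restrictions of type $(S_1,S_1')$. So $|f_{\mathfrak p}|\le q^{O(\ell^2)}\max_\pi\E_\pi f$, and (a) follows.

For (b), apply Cauchy--Schwarz to \eqref{eq:mob} and sum over $\tau$. There are at most $N^j$ restrictions $\pi$ of type $(S_1,S_1')$. Hence, up to the factor $q^{O(\ell^2)}$, a fixed $\mathfrak p$ contributes at most $\beta\sum_\pi|f_{\mathfrak p}(\pi)|^2\le\beta N^j\|f_{\mathfrak p}\|_2^2$. Each $Z$ occurs in at most $q^{O(\ell^2)}$ of the functions $f_{\mathfrak p}$, so Parseval's identity finishes the proof.
\end{proof}

\subsection{Pieces and their restrictions}\label{sec:param}
Until the end of Section~\ref{sec:mainproof} we fix $0<\eta<1/2$ and assume that $n$ is large. Implied constants may depend on $\eta$. Our parameters satisfy
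\[
\tfrac12\le a\le n^{1/2-\eta},\qquad n^{-\eta/4}\le\delta\le n^{-\eta/8},\qquad\varepsilon=1000\delta,\qquad K=\lceil(a+1)/\delta\rceil,
\]
and $1/\delta$ is a power of $2$. We write $P\lesssim Q$ if $P\le q^{O(n^{1-\eta/3})}Q$. The hidden factor is $N^{o(\delta)}$. Since $K^2=O(n^{1-3\eta/2})$, we have $q^{O(K^2)}\lesssim1$.

\begin{defn}
Let $D$ be a graded space of dimension at most $K$. A \emph{piece} is a triple $\sigma=(X,x,y)$, where $x,y\colon D\to W$ are injective and $X$ is a nonempty subset of the umvirate $u=\{h\in G:hx=y\}$. We require $X$ to be $N^\delta$-global in $u$, and to have density at least $N^{-a-1}$ in $u$.
\end{defn}

\begin{lem}\label{lem:sample}
Let $X\subseteq u$ come from a piece. Let $\tau\subseteq\bar u$ be a random restriction of order $O(K)$, defined on an event $\cG$. Suppose that
\begin{equation}\label{eq:spread}
\Pr[\cG\text{ and }\tau\subseteq\pi]\lesssim N^{-(1+\varepsilon)j}
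\end{equation}
for every restriction $\pi\subseteq\bar u$, where $j=\ord\pi-\ord\bar u$. Then, outside a subevent of $\cG$ of probability at most $N^{-\delta}$, the set $\tau\cap G$ is an umvirate in which $X\cap\tau$ is $N^{1/10}$-global and has density at least $N^{-a-2}$.
\end{lem}

\begin{proof}
Identify $\bar u$ with a space $\Hom(U,U')$ by a translation, and count orders relative to $\bar u$. Let $f$ be the multiple of $1_X$ with mean $1$ on $\bar u$. Only levels $j=O(K)$ will matter. By Lemma~\ref{lem:size}, $X$ has density at least $N^{-a-2}$ in $\bar u$, and $\E_\pi f\le4N^{\delta j}$ for $\pi$ of order $j$. As $\sqrt{(a+2)n}=o(\delta n)$, Theorem~\ref{thm:level} gives $\|f^{=j}\|_2^2\le N^{2\delta j}$.

Let $\omega$ be a list of $d$ equations, where $0\le d\le K$. Let $\tau_\omega$ be the set of its solutions in $\tau$; we ignore it when it is empty. If $\tau_\omega\subseteq\pi$, where $\pi$ has order $j\ge d$, then $\cE(\pi)\cap\cE(\tau)$ has codimension at most $d$ in $\cE(\pi)$. So $\tau$ lies in one of the $q^{O(K^2)}$ restrictions of order $j-d$ that contain $\pi$. Thus Lemma~\ref{lem:sieve}(b) applies to the law of $\tau_\omega$ with $\beta\lesssim N^{-(1+\varepsilon)(j-d)}$. By Markov's inequality,
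\[
\Pr\big[\cG\text{ and }|\E_{\tau_\omega}f^{=j}|>N^{-\delta j}\big]\lesssim N^{2d-996\delta j}.
\]
There are at most $N^{3d}$ lists of length $d$, and $N^{5d}\le N^{500\delta j}$ when $j\ge d/(100\delta)$. So, outside an event of probability $N^{-\delta}$, we have $|\E_{\tau_\omega}f^{=j}|\le N^{-\delta j}$ for all $\omega$ and all $j\ge\max(1,d/(100\delta))$. For smaller $j$, Lemma~\ref{lem:sieve}(a) gives $|\E_{\tau_\omega}f^{=j}|\lesssim N^{d/100}$.

Summing over $j$, we obtain $\E_\tau f\ge1/2$ from $d=0$, and $\E_{\tau_\omega}f\lesssim N^{d/100}$ for $1\le d\le K$. By Lemma~\ref{lem:size}, this gives the density bound, and the globalness inequality for relative orders $d\le K$. For $d>K$ the inequality follows from the density bound, as $K/10\ge a+2$.
\end{proof}

\section{Regular random pieces}\label{sec:regular}

In this section we extract from $A$ a random piece whose defining data are either constant or well spread.

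\begin{defn}
A random piece $(X,x,y)$, with $D$ fixed, is \emph{regular} with \emph{cores} $D_x,D_y\le D$ if the following hold. The map $x|_{D_x}$ is deterministic, and
\[
\Pr[x|_S=\xi]\lesssim N^{-\varepsilon\dim S}
\]
for every $S\le D$ with $S\cap D_x=0$ and every $\xi$. The same conditions hold for $y$ and $D_y$.
\end{defn}

Put $F=D_x\cap D_y$. Call $S\le D$ \emph{split} if $S=S_x+S_y$ with $F\le S_x\le D_x$ and $F\le S_y\le D_y$. In that case $S_x=S\cap D_x$ and $S_y=S\cap D_y$. For graded spaces write $U\boxtimes U'=(U^+\otimes U'^-)\oplus(U^-\otimes U'^+)$. For $z=\sum c_l\otimes c_l'\in D\boxtimes D$ and maps $y,y'\colon D\to W$, write $\ip{y}{y'}(z)=\sum\ip{yc_l}{y'c_l'}$.

\begin{prop}\label{prop:regular}
Let $\mu(A)\ge N^{-a}$. For some $\delta$ as in Section~\ref{sec:param}, there are a regular random piece $\sigma=(X,x,y)$ with $X\subseteq A$ and a split subspace $R$ with the following properties.
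\begin{enumerate}
\item[(i)] $\dim R\le(1+O(1/\log n))a$.
\item[(ii)] Let $\sigma'$ be an independent copy of $\sigma$, and let $z\in D_x\boxtimes D_x$ lie outside $R_x\boxtimes D_x+D_x\boxtimes R_x$. For all functions $w,w'$ of modulus at most $1$,
\[
\big|\E\,w(\sigma)w'(\sigma')\chi\big(\ip{y}{y'}(z)\big)\big|\lesssim N^{-\delta/2}.
\]
The same holds with the roles of $x$ and $y$ exchanged.
\item[(iii)] If $p\le n^\eta$, and $H$ is an affine subspace of $\Hom(D,W)^2$ of codimension at most $2K^2$, then $\Pr[(x,y)\in H]$ is either $0$ or $\gtrsim1$.
\end{enumerate}
\end{prop}

Property (iii) comes from the following lemma.

\begin{lem}\label{lem:poly}
Let $q=p^e$, let $P$ be a probability measure on $\F_q^M$, let $\ell\ge1$, and put $\Delta=(M+1)^{e(p-1)\ell}$. There is a set $\Omega$ with $P(\Omega)\ge1/2$, such that every affine subspace $H$ of codimension at most $\ell$ that meets $\Omega$ satisfies $P(H\cap\Omega)\ge1/(2\Delta)$.
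\end{lem}

\begin{proof}
The indicator of $H$ is a product of $\ell$ factors $1-\phi^{q-1}$, with $\phi$ an affine function of the coordinates $v_1,\dots,v_M$. We have $\phi^{q-1}=\prod_{i<e}(\phi^{p^i})^{p-1}$, and $\phi^{p^i}$ is a linear combination of $1,v_1^{p^i},\dots,v_M^{p^i}$. Hence all these indicators lie in one $\F_q$-space of dimension at most $\Delta$.

Start with $\Omega=\F_q^M$. As long as some $H$ violates the conclusion, delete it from $\Omega$. Each deleted subspace contains a point outside all the earlier ones, so their indicators are linearly independent. There are therefore at most $\Delta$ deletions, each of mass less than $1/(2\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
\emph{Step 1: cutting $A$ into pieces.} Let $A'\subseteq A$ have density at least $N^{-a}/2$, and put
\[
\Phi(\delta)=\max_u\Big(\log_N\frac{|A'\cap u|}{\mu(A')|u|}-\delta\ord u\Big)\in[0,a+1].
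\]
If the umvirate $u_\delta$ attains the maximum, then $A'\cap u_\delta$ defines a piece with parameter $\delta$, and $\Phi(\delta/2)-\Phi(\delta)\ge\frac\delta2\ord u_\delta$. These differences telescope over the $\Omega(\log n)$ allowed values of $\delta$. So for one of these values $\delta\ord u_\delta=O(a/\log n)$.

Starting from $A$, remove such pieces until the remainder has density less than $N^{-a}/2$. By the pigeonhole principle, we obtain disjoint pieces with a common $\delta$ and a common $D$, such that $\delta\dim D=O(a/\log n)$ and their union has density $\gtrsim N^{-a}$. Choose one of them with probability proportional to $|X|$.

\emph{Step 2: the cores.} Choose $D_x,D_y,\xi,\zeta$ to maximize
\[
N^{\varepsilon(\dim D_x+\dim D_y)}\Pr\big[x|_{D_x}=\xi,\ y|_{D_y}=\zeta\big].
\]
Let $P$ be the law of the piece conditioned on this event. Comparing $D_x$ with $D_x+S$, and $D_y$ with $D_y+S$, shows that $P$ is regular. The event has probability at least $N^{-2\varepsilon\dim D}$. So the union of the remaining pieces has density at least $N^{-(1+O(1/\log n))a}$.

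\emph{Step 3: the subspace $R$.} Write $\sigma|_S=(x|_S,y|_S)$. For a piece $\sigma$ in the support of $P$ and a split $S$, put
\[
b_\sigma(S)=\dim S+\log_NP\{\sigma':\sigma'|_S=\sigma|_S\}.
\]
The pieces $\sigma'$ counted here lie in one umvirate of order $\dim S$. By Lemma~\ref{lem:size}, $b_\sigma(S)\le a'$ for some $a'=(1+O(1/\log n))a$. Also $b_\sigma(F)=\dim F$.

Let $L=1/\delta$. For an integer $0\le s\le L$, let $\Psi(s)$ be the maximum of $b_\sigma(S)-s\delta\dim S$ over split $S$, attained at $S_s$. Then
\[
\Psi(0)\le a',\qquad\Psi(L)\ge0,\qquad\Psi(s-1)\ge\Psi(s)+\delta\dim S_s.
\]
Hence $\sum_{s=1}^L\dim S_s\le La'$. So there are $s,s'\ge1$ with $s+s'=L-1$ and $\dim S_s+\dim S_{s'}\le2La'/(L-2)$. After exchanging $s$ and $s'$ if necessary, the split subspace $R=S_s^+\oplus S_{s'}^-$ has dimension at most $La'/(L-2)$. This is (i).

These choices depend on $\sigma$, but there are only $q^{O(K^2)}$ possibilities. Fix a set $\Sigma$ of pieces, with $P(\Sigma)\gtrsim1$, on which $s$, $S=S_s$ and $S'=S_{s'}$ are constant. By maximality, for $\sigma\in\Sigma$ and split $T\ge S$,
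\begin{equation}\label{eq:cond}
P\big(\sigma'|_T=\sigma|_T\ \big|\ \sigma'|_S=\sigma|_S\big)\le N^{-(1-s\delta)\dim T/S}.
\end{equation}
The same holds with $S'$ and $s'$.

\emph{Step 4: cleaning.} If $p\le n^\eta$, apply Lemma~\ref{lem:poly} to the law of $(x,y)$ given $\Sigma$, with $M\le2nK$ and $\ell=2K^2$, and shrink $\Sigma$ accordingly. Here $\Delta\le q^{O(pK^2\log n)}\lesssim1$. In either case, our random piece is $P$ conditioned on $\Sigma$. It satisfies (iii), and it is regular because $P(\Sigma)\gtrsim1$.

\emph{Step 5: equidistribution.} By absorbing $1_\Sigma$ into $w$ and $w'$, it suffices to prove (ii) for $\sigma,\sigma'\sim P$ and weights supported on $\Sigma$. Recall that $R^+=S^+$ and $R^-=S'^-$. So the hypothesis says that $z$ has nonzero image in $(D_x/S_x)^+\otimes(D_x/S_x')^-$ or in $(D_x/S_x')^-\otimes(D_x/S_x)^+$. Exchanging $\sigma$ and $\sigma'$ if necessary, we may assume that its image in $(D_x/S_x)\boxtimes(D_x/S_x')$ has rank $d\ge1$. Write
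\[
z=\sum_{l=1}^dc_l\otimes c_l'+z_0,\qquad z_0\in S_x\boxtimes D_x+D_x\boxtimes S_x',
\]
where the $c_l$ are independent modulo $S_x$, the $c_l'$ are independent modulo $S_x'$, and $c_l,c_l'$ have opposite signs.

Condition on $\sigma|_S$ and $\sigma'|_{S'}$. The contribution of $z_0$ can then be absorbed into the weights. What remains is a perfect pairing between the tuples $v=(yc_l)_l$ and $v'=(y'c_l')_l$, each of which lies in a space of size $N^d$. Thus the expectation has the form $\sum_{v,v'}\phi(v)\phi'(v')\chi(\ip{v}{v'})$, with $\sum|\phi|\le1$ and $\sum|\phi'|\le1$.

Since $x$ is deterministic on $D_x$, we may apply \eqref{eq:cond} with $T=S+\Span(c_l)$ to get $|\phi|\le N^{-(1-s\delta)d}$. Likewise $|\phi'|\le N^{-(1-s'\delta)d}$. By Cauchy--Schwarz and Parseval, the modulus of the sum is at most
\[
\Big(N^{d}\sum|\phi|^2\sum|\phi'|^2\Big)^{1/2}\le N^{((s+s')\delta-1)d/2}=N^{-\delta d/2}.
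\]
The argument is symmetric in $x$ and $y$.
\end{proof}

\section{Closing cycles}\label{sec:cycles}

In this section we reduce membership in a product set to a system of bilinear equations. Let $(X,x,y)$ be a regular random piece with $X\subseteq A$, and let $\sigma_i=(X_i,x_i,y_i)$ be independent copies of it. Given $g\in G$, put $D_g=\{c\in D_y:gyc\in yD_y\}$, and define $\iota\colon D_g\to D_y$ by $y\iota c=gyc$. Both are deterministic. The equations are
\begin{align}
\ip{y_2c}{y_3c'}&=\ip{y_1c}{gy_4c'}&&(c,c'\in D_x),\label{eq:I}\\
\ip{x_3c}{x_4c'}&=\ip{x_2c}{x_1\iota c'}&&(c\in D_y,\ c'\in D_g).\label{eq:II}
\end{align}

\begin{prop}\label{prop:cycles}
\begin{enumerate}
\item[(a)] If $gy=y$ on $F$, and \eqref{eq:I} and \eqref{eq:II} hold together with probability $\gtrsim1$, then $g\in AA^{-1}AA^{-1}$.
\item[(b)] If $gx=y$ on $F$, then $g\in AA^{-1}AA^{-1}A$.
\end{enumerate}
\end{prop}

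\begin{proof}
Let $m=4$ in case (a) and $m=5$ in case (b). Let $(Y_i,s_i,t_i)$, $1\le i\le m$, be the first $m$ of the triples
\[
(g^{-1}X_1,x_1,g^{-1}y_1),\quad(X_2^{-1},y_2,x_2),\quad(X_3,x_3,y_3),\quad(X_4^{-1},y_4,x_4),\quad(X_5,x_5,y_5).
\]
These are independent regular random pieces; denote their cores by $D_i^s$ and $D_i^t$. We need one outcome with $1\in Y_1\cdots Y_m$. Read indices modulo $m$, and think of $Y_i$ as an edge from \emph{position} $i$ to position $i-1$ of an $m$-cycle.

\emph{Step 1: labels.} The spaces $s_jD_j^s$ and $t_{j+1}D_{j+1}^t$ are deterministic, and they are equal for $j\ne0$. Let $Q_j$ be their intersection. By the hypothesis on $g$, we have $s_j=t_{j+1}$ on $F$ for every $j$.

Let $\cF$ be a basis of $F$, and let $J_j$ be a basis of a complement of $s_jF$ in $Q_j$. Each element of $J_j$ names a vector of $D_j^s$ and a vector of $D_{j+1}^t$. Since $D_i^s\cap D_i^t=F$, the vectors named by $\cF$, $J_{i-1}$ and $J_i$ in the $i$th copy of $D$ are independent. Complete them to a basis
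\[
B_i=\cF\sqcup J_{i-1}\sqcup J_i\sqcup O_i.
\]
We regard $\cF$, the $J_j$ and the $O_i$ as disjoint sets of \emph{labels}, each label having a sign. For every label $b\notin O_1\cup O_m$, introduce a new label $b^*$ of the opposite sign. Let $B$ consist of these labels $b$ and their partners $b^*$. There are $O(K)$ labels in all.

For each position $j$ we define a random map $E_j$ from the formal span of all the labels to $W$. Put $E_jb=s_jb$ for $b\in B_j$, and $E_jb=t_{j+1}b$ for $b\in B_{j+1}$. These rules agree on $B_j\cap B_{j+1}=\cF\cup J_j$. We call such labels \emph{given} at $j$. Every other label $b$ is \emph{free} at $j$, and we choose $E_jb$ uniformly in $W^+$ or $W^-$, according to its sign, independently of everything else.

Let $\cG$ be the event that every $E_j$ is injective, that the matrix $(\ip{E_jb}{E_jb'})_{b,b'}$ does not depend on $j$, and that its $B\times B$ submatrix is invertible.

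\emph{Step 2: $\Pr[\cG]\gtrsim1$.} Let $c,c'$ be homogeneous, with $c\notin D_j^s$ or $c'\notin D_{j+1}^t$. By regularity and independence, $s_jc=t_{j+1}c'$ has probability $\lesssim N^{-\varepsilon}$. So, outside an event of probability $\lesssim N^{-\varepsilon}$, the images of $s_j$ and $t_{j+1}$ meet exactly in $Q_j$ for all $j$. In that case the given vectors at each position are independent.

Next we compare pairings of given vectors. If $b,b'\in B_i$, their pairings at $i$ and at $i-1$ agree, because elements of $Y_i$ carry $s_i$ to $t_i$. The edges $i$ with $b\in B_i$ form the whole cycle if $b\in\cF$, a path with two edges centered at $j$ if $b\in J_j$, and a single edge if $b\in O_i$. The label is given exactly at the vertices of this subgraph. Two such subgraphs have connected or empty intersection, unless $m=4$ and the labels lie in $J_1$ and $J_3$, or in $J_2$ and $J_0$. In the first case, equality of the pairings at positions $2$ and $0$ is an instance of \eqref{eq:I}. In the second, equality at positions $3$ and $1$ is an instance of \eqref{eq:II}.

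Thus, with probability $\gtrsim1$, the given vectors at each position are independent, and any two labels have the same pairing wherever both are given. Fix such pieces. Let $\Gamma(b,b')$ be this common pairing when it is defined, let $\Gamma(b,b^*)=\Gamma(b^*,b)=1$, and let all other entries be $0$. The $B\times B$ submatrix of $\Gamma$ has the form $\left(\begin{smallmatrix}*&I\\I&0\end{smallmatrix}\right)$, so it is invertible.

Now reveal the free vectors one at a time. To be consistent with $\Gamma$ and with injectivity, each must satisfy $O(K)$ independent linear equations and avoid a subspace of dimension $O(K)$. This has probability at least $q^{-O(K)}$. There are $O(K)$ free vectors, so $\Pr[\cG]\gtrsim1$.

\emph{Step 3: the pieces stay global.} On $\cG$, let $\tau_i$ be the restriction defined by the equations $(E_ib,E_{i-1}b)$ for $b\in B\cup B_i$. They are consistent, because $E_i$ and $E_{i-1}$ are injective and induce the same pairings. The equations indexed by $B_i$ define the hull $\bar u_i$ of the umvirate of $Y_i$. We claim that $\tau_i$ satisfies \eqref{eq:spread} conditionally on $\sigma_i$.

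Suppose that $\tau_i\subseteq\pi\subseteq\bar u_i$, where $\pi$ has relative order $j$. Then $(E_i,E_{i-1})$ maps some $j$-dimensional subspace $T\le\Span(B\setminus B_i)$ into $\cE(\pi)$. There are $q^{O(K^2)}$ choices for $T$ and for this map. It therefore suffices to bound the probability that $E_i|_T$ and $E_{i-1}|_T$ take prescribed values.

Let $U_{\pm}$ be the span of $(B\cap B_{i\pm1})\setminus B_i$, and let $j_\pm=\dim(T\cap U_\pm)$. As $m\ge4$, we have $B_{i-1}\cap B_{i+1}=\cF$, and so $j_++j_-\le j$.

In the $(i+1)$st copy of $D$, the space $U_+$ meets $D_{i+1}^t$ trivially. For $i\ne m$, this holds because $D_{i+1}^t=\Span(\cF\cup J_i)$. For $i=m$, it holds because $O_1$ was left out of $B$, so that $U_+=\Span J_1$ is a subspace of $D_1^s$ that meets $F$ trivially. By regularity, $E_i$ takes prescribed values on $T\cap U_+$ with probability $\lesssim N^{-\varepsilon j_+}$. Given the pieces, $E_i$ is uniform on a complement of $T\cap U_+$ in $T$, thanks to the free vectors.

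The same reasoning applies to $E_{i-1}$, $U_-$ and $D_{i-1}^s$, since $O_m$ was also left out of $B$. The two events depend on different pieces and on different free vectors. So the probability is
\[
\lesssim N^{-\varepsilon j_+-(j-j_+)}\,N^{-\varepsilon j_--(j-j_-)}\le N^{-(1+\varepsilon)j},
\]
as claimed.

We have $\Pr[\cG]>mN^{-\delta}$. By Lemma~\ref{lem:sample}, we can fix an outcome in $\cG$ for which every $Y_i\cap\tau_i$ is $N^{1/10}$-global in $\tau_i\cap G$ and has density at least $N^{-a-2}$ there.

\emph{Step 4: mixing.} The space $S_0=E_0\Span B$ is nondegenerate, so $H=G_{S_0}\cong\SL_{n'}(\F_q)$ with $n'=n-O(K)$. Pick $h_i\in Y_i\cap\tau_i$. Put $\gamma_j=h_1\cdots h_j$ for $0<j<m$, and $\gamma_0=\gamma_m=1$. Then $\gamma_jE_j=E_0$ on $B$. Hence the sets $Y_i'=\gamma_{i-1}(Y_i\cap\tau_i)\gamma_i^{-1}$ lie in $H$, and $Y_1'\cdots Y_m'\subseteq Y_1\cdots Y_m$.

For $1<i<m$ we have $B_i\subseteq B$, so $Y_i'$ is $N^{1/10}$-global in $H$. For $i=1,m$ put $S_i=E_0\Span(B\cup B_i)$. As $E_0$ is injective, $S_1\cap S_m=S_0$. With $h=h_1\cdots h_m\in H$, the sets $h^{-1}Y_m'$ and $Y_1'$ are $N^{1/10}$-global in $G_{S_m}$ and $G_{S_1}$, respectively.

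Let $\nu$ be the law of the product of independent uniform elements of $Y_m'$ and $Y_1'$, in this order. It is at most $N^{a+2+K}$ times the uniform measure on $H$. It is also $N^{1/5}$-global in $H$: for relative orders $d\le5(a+2+K)$ this follows from Lemma~\ref{lem:split}, and for larger $d$ from the pointwise bound.

Apply Proposition~\ref{prop:mix}(a) in $H$, with $t=O(\sqrt{Kn})=o(n)$. It gives $(Y_m'Y_1')Y_2'Y_3'=H$, and so $1\in Y_m'Y_1'\cdots Y_{m-1}'$. After a cyclic shift, $1\in Y_1'\cdots Y_m'$.
\end{proof}

\section{Sharp Bogolyubov and approximate subgroups}\label{sec:proofs}

\subsection{Four and five factors}\label{sec:mainproof}
Apply Proposition~\ref{prop:regular} with $a=\max(\frac12,\log_N(1/\mu(A)))$, and fix a piece $\sigma_0=(X_0,x_0,y_0)$ of positive probability. By (i), $k=\dim R$ satisfies \eqref{eq:main}. (If $a=\frac12$, then $k<1$, and so $k=0$.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
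Let $g$ belong to the $k$-groumvirate $G_{y_0R}$. Since $F\le R$, we have $gy=y$ on $F$. By Proposition~\ref{prop:cycles}(a), it remains to show that \eqref{eq:I} and \eqref{eq:II} hold with probability $\gtrsim1$. Note that $R_y\le D_g$. Put
\[
\cZ=(D_x\boxtimes D_x)\oplus(D_y\boxtimes D_g),\qquad
\cZ_0=(R_x\boxtimes D_x+D_x\boxtimes R_x)\oplus(R_y\boxtimes D_g+D_y\boxtimes R_y).
\]
The differences between the two sides of \eqref{eq:I} and \eqref{eq:II} define a linear functional $\Lambda=\Lambda(\sigma_1,\dots,\sigma_4)$ on $\cZ$. It depends affinely on each pair $(x_i,y_i)$ separately.

Suppose first that all four pieces equal $\sigma_0$. Since $x_0$ and $y_0$ induce the same pairing on $D$, both equations reduce to $\ip{y_0c}{y_0c'}=\ip{y_0c}{gy_0c'}$. This holds whenever $c$ or $c'$ lies in $R$. So $\Lambda(\sigma_0,\dots,\sigma_0)$ vanishes on $\cZ_0$.

Now replace the four copies of $\sigma_0$ by $\sigma_1,\dots,\sigma_4$, one at a time. At each stage, the values of $(x_i,y_i)$ that preserve the vanishing on $\cZ_0$ form an affine subspace of codimension at most $2K^2$ that contains $(x_0,y_0)$. Four applications of (iii) give $\Pr[\Lambda|_{\cZ_0}=0]\gtrsim1$.

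Next let $z=(z_1,z_2)\in\cZ\setminus\cZ_0$. If $z_1\notin R_x\boxtimes D_x+D_x\boxtimes R_x$, fix $\sigma_1$ and $\sigma_4$. Then $\Lambda(z)$ is $\ip{y_2}{y_3}(z_1)$ plus a function of $\sigma_2$ and a function of $\sigma_3$. Otherwise, $z_2$ has nonzero image in $(D_y/R_y)\boxtimes(D_g/R_y)\le(D_y/R_y)\boxtimes(D_y/R_y)$, and we fix $\sigma_1$ and $\sigma_2$. Then $\Lambda(z)$ is $\ip{x_3}{x_4}(z_2)$ plus a function of $\sigma_3$ and a function of $\sigma_4$. In both cases (ii) gives $|\E\chi(\Lambda(z))|\le N^{-\delta/3}$. Therefore
\[
\Pr[\Lambda=0]=\frac1{|\cZ|}\sum_{z\in\cZ}\E\chi(\Lambda(z))\ge\frac{|\cZ_0|}{|\cZ|}\Pr[\Lambda|_{\cZ_0}=0]-N^{-\delta/3}\gtrsim1.
\]
This proves that $G_{y_0R}\subseteq AA^{-1}AA^{-1}$. The statements about densities follow from Lemma~\ref{lem:size} and \eqref{eq:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The set $\{g\in G:gx=y\text{ on }F\}$ contains $X_0$, so it is an umvirate of order $\dim F\le\dim R$. By Proposition~\ref{prop:cycles}(b), it lies in $AA^{-1}AA^{-1}A$.
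\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Write the coset from Theorem~\ref{thm:five} as $Hg\subseteq A^5$. Then $|H|\le M^4|A|$ and $|AH|\le|A^6|\le M^5|A|$. So $A$ meets at most $M^5\mu(A)/\mu(H)\le M^5\mu(A)^{-C/\log n}$ left cosets of $H$.
\end{proof}

\subsection{Arbitrary densities}
We now drop the conventions of Section~\ref{sec:param}. All implied constants are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that $a\le c$, where $c$ is a small absolute constant. If $\mu(A)>1/2$, then $AA^{-1}=G$. Otherwise $N\ge2^{1/c}$, so every nontrivial irreducible representation has dimension at least $N^{1/3}>\mu(A)^{-3}$ by \cite{LS}. Then $AA^{-1}A=G$ by \cite{Gow,NP}. So we may assume that $a>c$.

We may also assume that $\lambda$ is smaller than any given absolute constant. Otherwise $C\lambda a=C\lambda^3n\ge n$ for large $C$, and the trivial subgroup will do. Put $t=\lambda n=a/\lambda\ge1$, so that $\mu(A)=q^{-t^2}$.

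\emph{Parts (a) and (b).} Let $\theta=1/3$ and $\theta=1/2$, respectively, and put $r=q^{\theta n-(C_1+1)t}$. Among all $k$ and all cosets $u=gH$ of good $k$-groumvirates, maximize $r^{-k}|A\cap u|/|u|$. Then $r^k\le N^a$, so $k\le(1/\theta+O(\lambda))a\le t$. By \eqref{eq:complete}, an umvirate of relative order $d$ in $u$ is a union of cosets of a good $k'$-groumvirate with $k'\le k+d$. Hence $X=A\cap u$ is $r$-global in $u$, and its density there is at least $q^{-t^2}$.

Apply Proposition~\ref{prop:mix} in $H$. In case (a) it gives $XX^{-1}X=u$. In case (b) it shows that $XX^{-1}$ contains more than half of $gHg^{-1}$, so its square is all of $gHg^{-1}$.

\emph{Part (c).} Greedily remove from $A$ subsets that are $N^\lambda$-global in an umvirate, until less than half of $A$ remains. Each of them has relative density at least $N^{-a-1}$, and the orders are at most $\ell=(a+1)/\lambda=O(t)$. Fix one such subset $X\subseteq gG_S$.

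By Lemma~\ref{lem:size} and a union bound, the set of $g'$ with $\dim(g'S\cap gS)\ge d$ has density at most $q^{-d(n-O(t))}$ for $d\ge1$. So there are a removed subset $X'\subseteq g'G_{S'}$ and $g'\in X'$ such that
\[
S_0=S\cap S'\cap\gamma S,\qquad\text{where }\gamma=g'^{-1}g,
\]
has dimension at most $(1+O(\lambda))a$. The set $Y=g^{-1}XX'^{-1}X\gamma^{-1}$ is a product of $N^\lambda$-global subsets of $G_S$, $G_{S'}$ and $G_{\gamma S}$. Let $\nu$ be the corresponding measure from Lemma~\ref{lem:split}. It is at most $N^{a+1+\ell}=N^{O(t)}$ times the uniform measure on $G_{S_0}$.

By \eqref{eq:complete}, $S_0$ lies in a nondegenerate space $T_0$ of dimension $2k_0\le2\dim S_0$. Among nondegenerate $T\ge T_0$, of dimension $2k$ say, and cosets $u\subseteq G_{S_0}$ of $G_T$, maximize
\[
N^{-(k-k_0)/4}\,\nu(u)\,|G_{S_0}|/|u|.
\]
The maximum is at least $1$, so the pointwise bound on $\nu$ gives $k=O(t)$. Lemma~\ref{lem:split} then gives $N^{(k-k_0)/4}\le q^{O(tk)}$. Hence $k\le(1+O(\lambda))k_0\le(1+O(\lambda))a$.

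The measure $\nu$ conditioned on $u$ is $N^{1/4}$-global in $u$, again by \eqref{eq:complete}, and it is at most $q^{O(\lambda n^2)}$ times the uniform measure. By Proposition~\ref{prop:mix}(a), $u\subseteq YY^{-1}Y$. Therefore $gu\gamma\subseteq(AA^{-1})^4A$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Let $A=G_S$, where $S\le V$ has dimension $1\le k=o(n)$. Then $\mu(A)\ge N^{-k}$ and $AA^{-1}AA^{-1}=A$, so no subgroup of the product set has density above $\mu(A)$. For $k'<k$, a good $k'$-groumvirate fixes only a $k'$-dimensional subspace of $V$, and so does not lie in $A$. By Lemma~\ref{lem:size}, every good groumvirate in $A$ therefore has density at most $4q^{4k^2}N^{-2k}\le\mu(A)^{2-o(1)}$.

For three factors, let $T,T'\le V$ have dimension $s=\lfloor n/2\rfloor$, let $v\notin T'$, and put
\[
A=\{h\in G:hv\in T,\ hT'\cap T=0\}.
\]
Choosing the images of $v$ and of a basis of $T'$ in turn shows that $\mu(A)\ge q^{s-n}/8$ for large $n$. Let $g\in G$ satisfy $gT'=T$, and suppose that $g=h_1h_2^{-1}h_3$ with $h_i\in A$. The vector $v'=h_3^{-1}h_2v$ satisfies $gv'=h_1v\in T$, so $v'\in T'$. But $h_3v'=h_2v$ is a nonzero vector of $T$, a contradiction.

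Hence $AA^{-1}A\ne G$. By \eqref{eq:GLT}, a proper subgroup has index at least $q^{n-2}$ for large $n$. So every coset of a subgroup inside $AA^{-1}A$ has density at most $\mu(A)^{2-o(1)}$. By Lemma~\ref{lem:size}, every coset of a good groumvirate inside it has density at most $\mu(A)^{4-o(1)}$.

\end{document}
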